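# ON HARMONIC ELEMENTS FOR CHAINS OF LEVI SUBALGEBRAS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *Let $\mathfrak g$ be a semi-simple Lie algebra, $\Gamma$ the subalgebra of $U_q(\mathfrak g)$ generated by the centers of a chain of Levi subalgebras, and $C$ the centralizer of $\Gamma$. We prove that $\Gamma$ is the center of $C$, and that $C$ is free over $\Gamma$, already over $\mathbb Z[q^{\pm1}]$. More precisely, $C$ is spanned by a part of the double canonical base, and each element of this part is, in a unique way, a product of characters of the Levi subalgebras and of a harmonic element. The harmonic elements are labelled explicitly by means of root packages. Caldero's base of $U_q(\mathfrak g)$ over its center is recovered from a chain of length one by taking leading terms. In all types, we also label a base of the $\mathfrak n$-invariants of every central quotient by the integral points of a polyhedral cone.*

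## 0. Introduction.

**0.1.** By Kostant [16], the enveloping algebra of a complex semi-simple Lie algebra $\mathfrak g$ is free over its center. Joseph and Letzter [12] proved the same for the ad-finite part $\mathcal F$ of the simply connected quantum group $U=U_q(\mathfrak g)$. Baumann [1] gave a proof by canonical bases.

Caldero [5] made the result explicit. A reduced word $(i_1,\dots,i_N)$ for $w_0$ enumerates the positive roots $\beta_1,\dots,\beta_N$, and the roots with a given value of $i_l$ form a *package*. He shows that the leading terms of the generators of the center are the products $\prod E_\beta F_\beta$ over the packages, up to the torus. Hence $U$ is free over its center on the PBW monomials which are divisible by none of these products [5, Theorem 3.2]. In types A-D-E, he also labels a base of the $\mathfrak n$-invariants of minimal primitive quotients by the integral points of a convex cone [5, Theorem 3.5].

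**0.2.** Let $I$ be the Dynkin diagram. For $J\subset I$, let $U_J$ be the Levi subalgebra containing the whole torus, $Z_J$ its center, and $U^J$ its centralizer in $U$. Consider a chain
$$J_1\subset\dots\subset J_m=I$$
in which, for $k\ge2$, no connected component of $J_k$ is contained in $J_{k-1}$. We allow $J_1=\emptyset$. Let $\Gamma$ be the commutative algebra generated by the $Z_{J_k}$, and $C$ its centralizer. For $m=1$, $\Gamma$ is the center and $C=U$. For the complete chain in type A, $\Gamma$ is the Gelfand-Tsetlin algebra.

**Problem.** Is $C$ free over $\Gamma$, and on which harmonic elements?

For classical enveloping algebras and $m=2$, the structure of $C$ and its freeness are due to Knop [15, §10], without an explicit base. For the quantum Gelfand-Tsetlin algebra, $C=\Gamma$ by Futorny and Hartwig [10].

**0.3.** Our answer uses the double canonical base $\mathbf B$ of Berenstein and Greenstein [2], see also [6]. It is stable under a normalized multiplication $K_\eta\diamond$ by the torus. Put $P^+(J)=\sum_{j\in J}\mathbb N\varpi_j$, and let $z^J_\mu\in Z_J$ be the quantum trace of the simple $U_J$-module of highest weight $\mu$.

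Choose the reduced word so that, for each $k$, an initial segment represents the longest element of the Weyl group of $J_k$. The $k$-th *layer* is the set of $l$ such that $\beta_l$ is a root of $J_k$ and not of $J_{k-1}$, where $J_0=\emptyset$. Divide each layer into *packages* according to the value of $i_l$. Let $\mathcal M$ be the set of $(\psi,\phi)\in\mathbb N^N\times\mathbb N^N$ such that:

(a) the sum of the $(\psi_l-\phi_l)\beta_l$ over the $k$-th layer is zero for each $k\ge2$;

(b) each package contains an $l$ with $\psi_l\phi_l=0$.

**Theorem 1.** *The center of $C$ is $\Gamma$, and $\mathbf B\cap C$ is a base of $C$. There are elements $h_M\in\mathbf B$, $M\in\mathcal M$, such that*
$$(\eta,\mu_1,\dots,\mu_m,M)\longmapsto z^{J_1}_{\mu_1}\cdots z^{J_m}_{\mu_m}\,(K_\eta\diamond h_M)$$
*is a bijection from $P\times\prod_kP^+(J_k)\times\mathcal M$ onto $\mathbf B\cap C$. In particular, the $\mathbb Z[q^{\pm1}]$-form of $C$ is free over that of $\Gamma$.*

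These products are exact, with no lower terms. The algebra $C$ cannot be enlarged: if $z$, $\mathbf b$ and $z\mathbf b$ lie in $\mathbf B$, the bar involution gives $z\mathbf b=\mathbf bz$.

For $m=1$, $\mathcal M$ is Caldero's set of exponents. This case contains the formula for $\mathfrak{sl}_2$ in [2, (1.1)] and the assertion of [2, Conjecture 1.26]. It serves as the start of an induction, whose main step is the following.

**Theorem 2.** *For every $J\subset I$, the centralizer of $Z_J$ is $U_J\otimes_{Z_J}U^J$. There is a $Z_J$-base $(h_T)$ of $U^J$ such that $\mathbf b\,h_T\in\mathbf B$ for all $T$ and all $\mathbf b\in\mathbf B\cap U_J$.*

**0.4.** Put $A=\mathbb Z[q^{\pm1}]$. Let $\mathcal F_A$ and $Z_A$ be the intersections of $\mathcal F$ and of the center with the $A$-span of $\mathbf B$. An element is $\mathfrak n$-invariant if all the divided powers $e_i^{(k)}$, $k>0$, kill it.

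**Theorem 3.** *For every $\mathfrak g$ and every reduced word, the integral points of a rational polyhedral convex cone in $\mathbb R^N$ label a subset of $\mathbf B$ with the following property. For every homomorphism from $Z_A$ to a commutative ring $R$, it gives an $R$-base of the $\mathfrak n$-invariants of $\mathcal F_A\otimes_{Z_A}R$.*

**0.5.** In section 2, we show that $\mathbf B$ agrees at $q=0$ with a Peter-Weyl base. To prove that a product lies in $\mathbf B$, it then suffices to compute its norm for Woronowicz's Haar form [20]. In section 3, we compute the crystal limit of the vector-valued characters of Etingof and Kirillov [9]. In section 4, we reduce the Haar form to that of a Levi subgroup, by letting the highest weight tend to infinity in the directions outside $J$. Sections 5 and 6 complete the proofs.

For $m\geq2$, we do not decide whether the whole of $U$ is free over $\Gamma$, as in Ovsienko's theorem [18] for $U(\mathfrak{gl}_n)$.

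## 1. Preliminaries and notations.

**1.1.** The symbols $\alpha_i,\varpi_i,\rho,P,P^+,Q,Q^+$ have their usual meaning, and $\lambda^*=-w_0\lambda$. We write $\lambda\le\mu$ if $\mu-\lambda\in Q^+$, and $\lambda\preceq\mu$ if $\mu-\lambda\in P^+$. We scale the invariant form so that $(P,P)\subset2\mathbb Z$; this only adjoins a root of the usual parameter. For $\gamma\in Q$, put $\sigma(\gamma)=(\gamma,\gamma-2\rho)/4$. Then
$$\sigma(\alpha_i)=0,\qquad\sigma(\gamma+\gamma')=\sigma(\gamma)+\sigma(\gamma')+(\gamma,\gamma')/2 .$$

Order $\mathbb Q(q)$ by making $q$ positive and infinitesimal. Let $A_0$ be the local ring at $q=0$. A space with a positive definite symmetric form has a *lattice* $L=\{x,\ (x,x)\in A_0\}$ and a Euclidean *residue space* $L/qL$. Congruence modulo $qL$ is written $\equiv$. A base is *almost orthonormal* if its Gram matrix is the identity modulo $qA_0$. It then spans $L$.

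**1.2.** The $\mathbb Q(q)$-algebra $U$ has generators $e_i,f_i,K_\eta$, $\eta\in P$, with the usual relations, $q_i=q^{(\alpha_i,\alpha_i)/2}$, and
$$\Delta e_i=e_i\otimes1+K_{\alpha_i}\otimes e_i,\qquad\Delta f_i=f_i\otimes K_{-\alpha_i}+1\otimes f_i .$$
We put $\mathrm{ad}\,a.x=a_{(1)}xS(a_{(2)})$. For $x$ of weight $\gamma$, put $K_\eta\diamond x=q^{-(\eta,\gamma)/2}K_\eta x$. The bar involution is the *anti*-automorphism with $\bar q=q^{-1}$, $\bar e_i=-e_i$, $\bar f_i=-f_i$, $\bar K_\eta=K_\eta$. It commutes with $K_\eta\diamond$. Let $\tau$ be the linear anti-automorphism which exchanges $e_i$ and $f_i$ and fixes $K_\eta$.

**1.3.** For the following facts, see [17], [3, §3], [14]. Let $G(\psi)$, $\psi\in\mathbb N^N$, be the canonical base of $U^-$ in Lusztig's parametrization, with $\varepsilon_{i_1}(\psi)=\psi_1$. Put $|\psi|=\sum\psi_l\beta_l$, $\varepsilon=\sum\varepsilon_i\varpi_i$ and $\varepsilon^*=\sum\varepsilon_i^*\varpi_i$. The crystal of the simple module $V(\lambda)$ is $B(\lambda)=\{\psi,\ \varepsilon^*(\psi)\preceq\lambda\}$. Its lowest element is
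$$\pi_\lambda=(\langle\lambda^*,\alpha_{i_l}^\vee\rangle)_{1\le l\le N}.$$
Write the quasi-R-matrix $\Theta=1+\sum_i(q_i^{-1}-q_i)f_i\otimes e_i+\cdots$ as
$$\Theta=\sum_\psi q^{-\sigma(|\psi|)}G(\psi)\otimes E^\psi=\sum_\phi q^{-\sigma(|\phi|)}F^\phi\otimes\tau G(\phi).\tag{1.3.1}$$
The $E^\psi$ and the $F^\phi=\tau E^\phi$ are the bar-invariant dual canonical bases of $U^+$ and $U^-$. They are unitriangular with respect to the dual PBW bases. So, for a lexicographic order and a fixed sign,
$$E^\psi E^\phi\in q^{\pm\langle\psi,\phi\rangle/2}E^{\psi+\phi}+\sum_{\chi<\psi+\phi}AE^\chi,\qquad\langle\psi,\phi\rangle=\sum_{l<k}(\psi_l\phi_k-\psi_k\phi_l)(\beta_l,\beta_k).\tag{1.3.2}$$

**1.4.** A *label* is a triple $t=(\lambda,\psi,\phi)\in\frac12P\times\mathbb N^N\times\mathbb N^N$, and $\lambda$ is its *degree*. Put $t+\mu=(\lambda+\mu,\psi,\phi)$. Write $t'<t$ if, for some nonzero $\delta\in Q^+$,
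$$|\psi|-|\psi'|=|\phi|-|\phi'|=\delta,\qquad0\le\lambda-\lambda'\le\delta .$$
The elements $\mathbf m(t)=K_{|\phi|-2\lambda}\diamond(E^\psi F^\phi)$ form a base of $U$. Their $A$-span $U_A$ is a ring, commutative modulo $q-1$, and $\overline{\mathbf m(t)}\in\mathbf m(t)+\sum_{t'<t}A\mathbf m(t')$, see [2], [7, §12].

Let $U[\lambda]$ be the span of the $\overline{\mathbf m(t)}$ of degree $\lambda$, so that $U=\bigoplus U[\lambda]$. For $t$ of degree $\lambda$, let $s(t)$ be the component of $\mathbf m(t)$ in $U[\lambda]$. By Lusztig's lemma, there is a unique bar-invariant element
$$\mathbf b(t)\in s(t)+\sum_{t'<t}q\mathbb Z[q]\,s(t').$$
These elements form $\mathbf B$. We have $K_{-2\mu}\diamond\mathbf b(t)=\mathbf b(t+\mu)$. Applying the bar involution to the first of the two triangularity conditions in [2] shows that $\mathbf B$ is the base defined there, after replacing $q,K,F$ by $q^{-1},K^{-1},-F$.

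Let $\mathcal L$ be the $A_0$-span of $\mathbf B$. We give $\mathcal L/q\mathcal L$ the form for which $\mathbf B$ is orthonormal, and we grade it by the degree.

**Lemma.** *Suppose that $\mathbf b(t)$ and $\mathbf b(t')$ commute and that their product lies in $\mathcal L$. Then the product is a $\mathbb Z$-combination of $\mathbf B$ in which $\mathbf b(t+t')$ has coefficient $1$. If its residue has norm $1$, it equals $\mathbf b(t+t')$.*

*Proof.* The coefficients are bar-invariant elements of $A\cap A_0$, hence integers. Modulo terms with smaller $|\psi|$, the $E$'s commute with the $F$'s. By (1.3.2), the coefficient of $\mathbf b(t+t')$ is therefore a power of $q$. ◇

**1.5.** Modules are finite dimensional of type 1. Let $\varrho$ be the anti-automorphism which fixes the torus and satisfies $\varrho(e_i)=q_iK_{\alpha_i}f_i$, $\varrho(f_i)=q_iK_{-\alpha_i}e_i$. A form is *contravariant* if $(ax,y)=(x,\varrho(a)y)$. Tensor products of such forms are contravariant. On $V(\lambda)$, we normalize by $(v_\lambda,v_\lambda)=1$.

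The upper global base $(w_\psi)_{\psi\in B(\lambda)}$ is almost orthonormal, see [13], [17, 19.3]. For $|\psi|=|\phi|=\beta$, it satisfies
$$\tau G(\phi)\,w_\psi=\delta_{\psi\phi}v_\lambda,\qquad(w_\psi,G(\phi)v_\lambda)=\delta_{\psi\phi}\,q^{(\beta,\beta)/2-(\lambda,\beta)}.\tag{1.5.1}$$
Thus our lattices are upper crystal lattices. On $x\otimes y$, the operator $\tilde e_i$ acts on $x$ if and only if $\varphi_i(x)\ge\varepsilon_i(y)$, and $\tilde f_i$ does so if and only if $\varphi_i(x)>\varepsilon_i(y)$. Up to signs and powers of $q$, the $(w_\psi,\cdot)$ form the upper global base of $V(\lambda)^*$. Its crystal $B(\lambda)^\vee$ is $B(\lambda)$ with the arrows reversed.

**1.6.** Let $O=\bigoplus_{\lambda\in P^+}O^\lambda$ be the algebra of matrix coefficients $c_{x,w}(a)=(x,aw)$. The action $(a.f)(u)=f(S(a_{(1)})ua_{(2)})$ identifies $O^\lambda$ with $V(\lambda)^*\otimes V(\lambda)$. The product of a coefficient of $V$ by a coefficient of $V'$, in this order, is a module map
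$$V'^*\otimes(V^*\otimes V)\otimes V'\longrightarrow O.\tag{1.6.1}$$
Make the $O^\lambda$ orthogonal, and put on $O^\lambda$
$$(c_{x,w},c_{x',w'})=\frac{(x,K_{-2\rho}x')(w,w')}{\dim_qV(\lambda)},\qquad\dim_qV(\lambda)=\mathrm{tr}\,K_{2\rho}\in q^{-(2\rho,\lambda)}(1+qA_0).\tag{1.6.2}$$
This form is positive definite. It is contravariant because $S^2$ is conjugation by $K_{-2\rho}$.

Let $\int$ be the projection onto $O^0$, and put $f^*=f\circ\varrho\circ S$. Then $(fg)^*=g^*f^*$. For $f$ of weight $\gamma$, Schur's orthogonality relations read
$$(f,g)=q^{(2\rho,\gamma)}{\textstyle\int}fg^*.\tag{1.6.3}$$
The invariant $\chi_\mu=\mathrm{tr}_{V(\mu)}(K_{2\rho}\,\cdot\,)$ has norm $1$. The $\chi_\mu$ multiply like characters. Put $d_\mu=c_{v_\mu,v_\mu}$.

Call a label *admissible* if $\lambda\in P^+$ and $\psi,\phi\in B(\lambda)$. For such labels, the elements
$$u(t)=q^{-(\rho,|\psi|)}c_{w_\psi,w_\phi}$$
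form an almost orthonormal base of $O$. Up to signs, their residues form the crystal $\bigsqcup_\lambda B(\lambda)^\vee\otimes B(\lambda)$.

Let $O_A$ be the integral form dual to Lusztig's $\dot U_A$. It is stable under divided powers. By the refined Peter-Weyl theorem [13, §7], [17, 29.3], it has an $A$-base of elements $\tilde u(t)\in u(t)+\sum_{\lambda'<\lambda}O^{\lambda'}$.

**1.7.** Let $\Pi$ act by $q^{-(\nu,\nu')}$ on tensors of weights $\nu,\nu'$. The R-matrix is $\mathcal R=\Theta_{21}\Pi$. The operator $\mathcal Q=\mathcal R_{21}\mathcal R$ acts on a copy of $V(\eta)$ in $V(\lambda)\otimes V(\mu)$ by $q^{c(\lambda)+c(\mu)-c(\eta)}$, where $c(\eta)=(\eta,\eta+2\rho)$, see [8].

The map $\kappa(f)=(f\otimes1)(\mathcal Q)$ is a module isomorphism from $O$ onto $\mathcal F$. It sends $O^\lambda$ onto $\mathcal F^\lambda=\mathrm{ad}\,U.K_{-2\lambda}$, see [4], [8], [12]. Put $z_\mu=\kappa(\chi_\mu)$. The hexagon identities give
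$$\kappa(fg)=(g\otimes1)\big(\mathcal R_{21}(1\otimes\kappa(f))\mathcal R\big).\tag{1.7.1}$$
In particular, $\kappa(\chi_\mu f)=z_\mu\kappa(f)$ and $\kappa(fd_\mu)=K_{-2\mu}\diamond\kappa(f)$. For $w$ of weight $\nu$, (1.3.1) gives
$$\kappa(c_{x,w})=\sum_{\psi,\phi}q^{-\sigma(|\psi|)-\sigma(|\phi|)}\,(x,G(\psi)\,\tau G(\phi)\,w)\,E^\psi K_{-\nu-|\phi|}F^\phi K_{-\nu}.\tag{1.7.2}$$
Hence $\kappa(O_A)\subset U_A$.

For $f$ of weight $\gamma$, put $\theta(f)=q^{-\sigma(\gamma)}\kappa(f)$. We transport the form and the action of $U$ from $O$ to $\mathcal F$ by $\theta$. On $x$ of weight $\gamma$, this action is
$$e_i\cdot x=q^{-(\gamma,\alpha_i)/2}e_ix-q^{(\gamma,\alpha_i)/2}xe_i,\qquad f_i\cdot x=K_{\alpha_i}\diamond(f_ix-xf_i).$$
These operators differ from the adjoint ones by powers of $q$, and they commute with the bar involution. So each $\mathcal F^\lambda$ is bar-stable.

**1.8.** The definitions above and the arguments below apply equally to $U_J$ in place of $U$. One replaces $P^+$ by the set $P_J^+$ of $J$-dominant weights, and $Q,\rho,w_0$ by $Q_J,\rho_J,w_J$. We then write $V_J(\lambda)$, $O_J$, $\kappa_J$, $\theta_J$, $\chi^J_\mu$, $z_\mu^J$. The base attached to $U_J$ is $\mathbf B\cap U_J$.

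For $\mu\perp J$, we have $z^J_\mu=K_{-2\mu}$. By the Harish-Chandra isomorphism [11, 7.1], the $K_\eta z^J_\mu$ with $\eta\perp J$ and $\mu\in P^+(J)$ form a base of $Z_J$.

## 2. The Peter-Weyl decomposition at $q=0$.

**2.1.** For admissible $t$, put $p(t)=\theta(u(t))$.

**Proposition.** *We have $p(t)\in s(t)+\sum_{t'<t}qA_0\,s(t')$.*

*Proof.* Put $\beta=|\psi|$, $\beta'=|\phi|$, $\gamma=\beta-\beta'$. By (1.5.1), the only term of degree $\lambda$ in the expansion (1.7.2) of $\kappa(u(t))$ is
$$q^{\sigma(\beta)-\sigma(\beta')-(\lambda,\beta)}E^\psi K_{-\lambda}F^\phi K_{\beta'-\lambda}=q^{\sigma(\gamma)}\mathbf m(t).$$
The other terms are multiples of $\mathbf m(t')$, with $t'<t$ of smaller degree. Hence $p(t)-s(t)$ is a combination of the $s(t')$, $t'<t$, and the component of $p(t)$ in $U[\lambda]$ is $s(t)$. In particular, $\mathcal F^\lambda$ projects injectively into $U[\lambda]$.

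**Claim.** *Let $t$ have degree $\lambda\in P$, and let $\mu=2n\rho$. As $n\to\infty$, $K_{2\mu}\diamond p(t+\mu)$ tends to $s(t)$ in the $q$-adic topology.*

For $x$ of weight $\gamma$, we have
$$\mathrm{ad}\,e_i.(K_{-2\nu}\diamond x)=K_{-2\nu}\diamond\big(q^{(\nu,\alpha_i)}e_ix-q^{(\gamma-\nu,\alpha_i)}xe_i\big),$$
$$\mathrm{ad}\,f_i.(K_{-2\nu}\diamond x)=K_{-2\nu}\diamond\big((q^{-(\nu,\alpha_i)}f_ix-q^{(\nu,\alpha_i)}xf_i)K_{\alpha_i}\big).$$
For large $\nu$, the terms in $xe_i$ and $f_ix$ dominate. Choose a base of $U[\lambda]$ made of monomials
$$y=K_{-2\lambda}\diamond(f_{a_1}\cdots f_{a_k}e_{b_1}\cdots e_{b_l}K_{\alpha_{a_1}+\dots+\alpha_{a_k}}).$$
By the two formulas, a suitable scalar multiple $y_n$ of
$$K_{2\mu}\diamond\mathrm{ad}(f_{a_1}\cdots f_{a_k}e_{b_l}\cdots e_{b_1}).K_{-2\lambda-2\mu}$$
tends to $y$ within a fixed finite dimensional space.

Keep the finitely many $y$ whose $e$-part and $f$-part have weights $\beta-\delta$ and $-\beta'+\delta$, with $\delta\in Q^+$. Their span contains $s(t)$ and the projections of the $y_n$ to $U[\lambda]$. For large $n$, these projections form a base of this span, and they tend to the $y$. Express $s(t)$ in this base. By injectivity, the same combination of the $y_n$ is $K_{2\mu}\diamond p(t+\mu)$. The claim follows.

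Now let $(x_j)$ be an orthogonal weight base of $V(\mu)$ containing $v_\mu$. The antipode axiom gives $\sum_jc_{v_\mu,x_j}c_{v_\mu,x_j}^*/(x_j,x_j)=1$. By (1.6.3) and positivity, $(fd_\mu,fd_\mu)\le(f,f)$ for every weight vector $f$.

Take $n$ so large that, for all $t'\le t$, the label $t'+\mu$ is admissible and $p(t'+\mu)-s(t'+\mu)\in q\mathcal L$. By triangularity,
$$K_{-2\mu}\diamond p(t)=p(t+\mu)+\sum_{t'<t}a_{t'}\,p(t'+\mu).$$
The left side is $\theta(u(t)d_\mu)$, so its squared norm is at most $(u(t),u(t))\in1+qA_0$. Since the $p$'s are almost orthonormal, every $a_{t'}$ lies in $qA_0$. Hence $p(t)-s(t)\in q\mathcal L$. ◇

**2.2. Proposition.**

*(i) The $\mathbf b(t)$ with $t$ admissible form an almost orthonormal base of $\mathcal F$, and an $A$-base of $\mathcal F_A=\theta(O_A)$. Moreover, $\mathbf b(t)\in p(t)+\sum_{t'<t}qA_0\,p(t')$.*

*(ii) Let $\mathbf b\in\mathbf B\cap\mathcal F$, and let $k$ be the value of $\varepsilon_i$ on its residue. Then $e_i^{(k')}\cdot\mathbf b=0$ for $k'>k$. Up to sign, $e_i^{(k)}\cdot\mathbf b$ is the element of $\mathbf B$ with residue $\tilde e_i^{\,k}\mathbf b$.*

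*Proof.* (i) We show that $\mathbf b(t)\in\mathcal F$, by induction on the degree $\lambda$ and then on $<$. Consider the admissible $t'$ which have degree $<\lambda$ or satisfy $t'<t$. By induction and triangularity, the corresponding $p(t')$ and the corresponding $\mathbf b(t')$ span the same space $\mathcal F'$.

The element $\theta(\tilde u(t))$ lies in $U_A$ and in $p(t)+\mathcal F'$. Subtracting $\mathbb Q[q^{-1}]$-multiples of the $\mathbf b(t')$, we get an element $x\in\mathbb QU_A$ with $x-p(t)\in\mathcal F'\cap q\mathcal L$. By 2.1,
$$x=\mathbf b(t)+\sum a_{t''}\mathbf b(t''),\qquad a_{t''}\in q\mathbb Q[q].$$
Since $\mathcal F^\lambda$ is bar-stable, triangularity gives $\overline{p(t)}-p(t)\in\mathcal F'$. So $\bar x-x\in\mathcal F'$. If $a_{t''}\ne0$, then $\bar a_{t''}\ne a_{t''}$, and hence $\mathbf b(t'')\in\mathcal F'$. Therefore $\mathbf b(t)\in\mathcal F$. The other assertions follow from 2.1 and triangularity.

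(ii) Write $\mathbf b=\sum_j\left[{l_j\atop j}\right]_i^{-1}f_i^{(j)}\cdot x_j$, where $x_j$ is killed by $e_i$ and has $i$-weight $l_j$. By the definition of an upper crystal base, $x_j\equiv0$ for $j\ne k$, and $x_k\equiv\tilde e_i^{\,k}\mathbf b$.

Let $j$ be maximal with $x_j\neq0$. Then $x_j=e_i^{(j)}\cdot\mathbf b$ is bar-invariant and lies in $U_A\cap\mathcal L$. It is thus a nonzero $\mathbb Z$-combination of $\mathbf B$. So $j=k$, and $x_k$ is determined by its residue. ◇

By (ii), the common kernel of the $e_i^{(k)}$, $k>0$, is spanned by the $\mathbf b$ with $\varepsilon_i=0$. This remains true after specializing $q$.

## 3. Traces of intertwiners.

**3.1.** Let $W$ be a module with a contravariant form and an almost orthonormal crystal base $B(W)$. Let $M$ be one of the two graded spaces
$$\bigoplus_\lambda\mathrm{Hom}_U(V(\lambda),V(\lambda)\otimes W),\qquad\bigoplus_\lambda\mathrm{Hom}_U(V(\lambda),W\otimes V(\lambda)).$$
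Make the summands orthogonal, and put $(\Phi,\Phi')=(\Phi v_\lambda,\Phi'v_\lambda)$. Partial traces over the weight spaces define
$$r(\Phi)=\sum_\nu e^\nu\,\mathrm{tr}_{V(\lambda)_\nu}\Phi\ \in W[P].$$

**Lemma.** *Suppose that the $\chi_\mu$ act on $M$ so that $r(\chi_\mu\Phi)=\mathrm{ch}\,V(\mu)\,r(\Phi)$. Then:*

*(i) $\chi_\mu$ preserves the lattice;*

*(ii) on the residue space, the component $c_\mu$ of $\chi_\mu$ which raises the degree by $\mu$ is an isometric embedding;*

*(iii) if a residue $x$ is orthogonal to the images of all the $c_{\varpi_i}$, then $\chi_\mu x=c_\mu x$ for all $\mu$.*

*Proof.* Take the first space. Let $b\in B(W)$ have weight zero, let $\mu\in P^+$, and put $\lambda=\mu+\varepsilon(b)$. There is a lattice-preserving intertwiner $\Phi=\Phi_{\mu,b}$ which induces the crystal embedding $v_\lambda\mapsto v_\lambda\otimes b$. By the tensor product rule, these intertwiners form an almost orthonormal base of $M$. We claim that
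$$r(\Phi_{\mu,b})\equiv e^{\varepsilon(b)}\,\mathrm{ch}\,V(\mu)\,b.\tag{3.1.1}$$

Modulo $q$, the trace is a sum over the set $X$ of those $x\in B(\lambda)$ for which $\Phi(x)=x\otimes b'$ with some $b'$. For such an $x$, the equality $\varepsilon_i(x\otimes b')=\varepsilon_i(x)$ forces $\varphi_i(x)\ge\varepsilon_i(b')$. Hence $\Phi(\tilde e_ix)=\tilde e_ix\otimes b'$. Going up to $v_\lambda$, we find $b'=b$.

It follows that $X$ is the smallest set which contains $v_\lambda$ and which contains $\tilde f_ix$ whenever $x\in X$ and $\varphi_i(x)>\varepsilon_i(b)$. Under the embedding $B(\lambda)\subset B(\mu)\otimes B(\varepsilon(b))$, the set $B(\mu)\otimes v_{\varepsilon(b)}$ has the same description. This proves (3.1.1).

The residues (3.1.1) are linearly independent. So $\Phi$ lies in the lattice if and only if $r(\Phi)$ does, and $r$ is injective on residues. This gives (i), and
$$\chi_\mu\Phi_{\nu,b}\equiv\sum_\eta[V(\mu)\otimes V(\nu):V(\eta)]\,\Phi_{\eta,b}.$$
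Thus $c_\mu\Phi_{\nu,b}=\Phi_{\mu+\nu,b}$, which gives (ii). The orthogonal complement in (iii) is spanned by the $\Phi_{\nu,b}$ with $\dim V(\nu)=1$, which gives (iii).

For the second space, reverse the arrows of all crystals. This reverses tensor products. The same argument then gives a base with $\Phi_{\mu,b}$ of degree $\mu+\varepsilon(b)^*$ and $r(\Phi_{\mu,b})\equiv e^{-\varepsilon(b)}\mathrm{ch}\,V(\mu)\,b$. ◇

**3.2.** Put $t_\mu=(\mu,\pi_\mu,\pi_\mu)$. Call $t$, and $\mathbf b(t)$, *harmonic* if there is no $i$ such that both $\psi-\pi_{\varpi_i}$ and $\phi-\pi_{\varpi_i}$ lie in $\mathbb N^N$. Every label is uniquely $t+t_\mu$, with $t$ harmonic and $\mu\in P^+(I)$.

**Proposition.** *If $t$ is harmonic, then $z_\mu\mathbf b(t)=\mathbf b(t+t_\mu)$ for all $\mu\in P^+$.*

*Proof.* The lowest weight space contributes exactly $u(t_\mu)$ to $\chi_\mu$. So $z_\mu$ is $p(t_\mu)$ plus lower terms. It spans the invariants of the bar-stable space $\mathcal F^\mu$, hence it is bar-invariant. It also lies in $U_A$ and has norm $1$. Therefore $z_\mu=\mathbf b(t_\mu)$.

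Let $W$ be simple. For $\Phi:V(\lambda)\to V(\lambda)\otimes W$, with adjoint $\Phi^*$, and for $w\in W$, put
$$f_{\Phi,w}(a)=\mathrm{tr}_{V(\lambda)}\big(x\mapsto\Phi^*(K_{2\rho}ax\otimes w)\big).$$
The map $\Phi\otimes w\mapsto f_{\Phi,w}$ identifies $M\otimes W$ with the $W$-isotypical component of $O$.

By Schur's lemma, $(f_{\Phi,w},f_{\Phi',w'})=c\,(w,w')$ for a scalar $c$. Take $w=w'$, and sum over an orthogonal weight base of $W$ with the coefficients $q^{(2\rho,\mathrm{wt}\,w)}/(w,w)$. By (1.6.2),
$$c\,\dim_qW=\mathrm{tr}_{V(\lambda)}(\Phi'^*K_{2\rho}\Phi)/\dim_qV(\lambda)=(\Phi,\Phi').$$
So the form on $M\otimes W$ is the product form divided by $\dim_qW$, a constant independent of $\lambda$.

Left multiplication by $\chi_\mu$ is a module map, so it acts on $M$. Evaluation on the torus shows that it multiplies $r$ by $\mathrm{ch}\,V(\mu)$. Therefore (i)-(iii) of Lemma 3.1 hold for the action of the $z_\mu$ on $\mathcal F$.

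By (i), (ii) and Lemma 1.4, $c_\mu\mathbf b(t)=\mathbf b(t+t_\mu)$ for every admissible $t$. If $t$ is also harmonic, $\mathbf b(t)$ is thus orthogonal to the images of the $c_{\varpi_i}$. By (iii), the residue of $z_\mu\mathbf b(t)$ has norm $1$, and Lemma 1.4 applies. Finally, every label becomes admissible after a shift of its degree. ◇

## 4. Harmonic elements relative to a Levi subalgebra.

**4.1.** Fix $J\subset I$ and a reduced word which begins with a reduced word for $w_J$. The corresponding first coordinates of $\psi$ form its *head*. Its *tail* $\psi'$ is obtained by replacing the head by zero. The operators $\tilde e_j,\tilde f_j$, $j\in J$, act on the head alone, as in the crystal of $U_J^-$, see [3, §3]. So the $J$-components of $B(\lambda)$ are labelled by their highest elements, which are the tails $\psi'$ with $\varepsilon^*(\psi')\preceq\lambda$.

Call a pair of tails $T=(\psi',\phi')$ *balanced* if $|\psi'|=|\phi'|$, and put
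$$\lambda_T=\sum_i\max(\varepsilon_i^*(\psi'),\varepsilon_i^*(\phi'))\,\varpi_i .$$

By 2.2, $\mathcal F^J=\mathcal F\cap U^J$ is spanned by the admissible $\mathbf b(t)$ of weight zero whose residues are $J$-highest. By the tensor product rule, this means that $\psi$ and $\phi$ are $J$-lowest elements of $B(\lambda)$ of the same weight. They then have the same head. Hence $\mathbf B\cap\mathcal F^J$ has exactly one element with tails $T$ and degree $\lambda$ for each balanced $T$ and each $\lambda\succeq\lambda_T$, and no others.

**Definition.** Let $h_T$ be the element of $\mathbf B\cap\mathcal F^J$ with tails $T$ and degree $\lambda_T$.

**4.2.** Put $\omega=\sum_{i\notin J}\varpi_i$. Let $V(\lambda)_{[k]}$ be the sum of the weight spaces of weights $\lambda-\beta$ with $(\omega,\beta)=k$. It is a $U_J$-module, and $V(\lambda)_{[0]}=V_J(\lambda)$. Let $O^\lambda_{[k]}$ be the span of the $c_{x,w}$ with $x,w\in V(\lambda)_{[k]}$.

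For $\lambda\in P^+$, we identify $O_J^\lambda$ with $O^\lambda_{[0]}$. This respects products, because the $J$-highest vectors of $V_J(\lambda)\otimes V_J(\mu)$ are highest in $V(\lambda)\otimes V(\mu)$. For $g\in O^\lambda_J$, only the terms of $\Theta$ with weight in $Q_J$ contribute to (1.7.1). Hence
$$\kappa(fg)=\kappa(f)\,\kappa_J(g)\qquad\text{if }\kappa(f)\in U^J.\tag{4.2.1}$$

For a $U_J$-module $W$, we make $W\otimes O_J$ a $U_J$-module by writing it as
$$\bigoplus_\lambda V_J(\lambda)^*\otimes W\otimes V_J(\lambda),$$
and we give it the product form. By (1.6.1), the multiplication map $O^{n\omega}_{[k]}\otimes O_J^\lambda\to O$ is $U_J$-linear.

**Lemma.** *Fix $k$ and $\lambda\in P^+$. For large $n$, this map preserves lattices, and it induces an isometry onto the residue space of $O^{n\omega+\lambda}_{[k]}$. Its image lies in the sum of the $O^{n\omega+\lambda'}_{[k']}$ with $\lambda'\le\lambda$ and $k'+(\omega,\lambda-\lambda')=k$.*

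*Proof.* Decompose $V(n\omega)\otimes V(\lambda)$ orthogonally into simple modules $V(n\omega+\lambda')$. Here $\lambda'$ is a weight of $V(\lambda)$. Since $v_{n\omega}\otimes V_J(\lambda)$ is a simple $U_J$-module, we have $(\omega,\lambda-\lambda')>0$ except for the Cartan component.

Put $X=V(n\omega)_{[k]}\otimes V_J(\lambda)$. The source of our map is $X\otimes X$, and the map sends $x\otimes w$ to $\sum c_{x',w'}$, where $x',w'$ are the projections of $x,w$ on the simple summands. This gives the last assertion.

Let $x\in X$, and consider $\mathcal Q^{-1}=\Pi^{-1}\Theta_{21}^{-1}\Pi^{-1}\Theta^{-1}$. The terms of $\Theta^{-1}$ with weight outside $Q_J$ kill $X$. The corresponding terms of $\Theta_{21}^{-1}$ send $X$ into its orthogonal complement. Therefore
$$(\mathcal Q^{-1}x,x)=(\mathcal Q_J^{-1}x,x).$$

Write $O(1)$ for exponents which are bounded independently of $n$. By 1.7, $\mathcal Q^{-1}$ acts on $V(n\omega+\lambda')$ by $q^{2n(\omega,\lambda')+O(1)}$. The weights of $V(n\omega)_{[k]}$ stay at bounded distance from $n\omega$, and $\omega\perp Q_J$. So the eigenvalues of the self-adjoint operator $\mathcal Q_J^{-1}$ on $X$ are of the form $q^{2n(\omega,\lambda)+O(1)}$. By positivity,
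$$(x',x')\le q^{2n(\omega,\lambda-\lambda')+O(1)}(x,x).\tag{4.2.2}$$

Hence, for large $n$, the projection $X\to V(n\omega+\lambda)_{[k]}$ is isometric on residues. It is bijective, because for large $n$ both sides have the character of the corresponding part of the parabolic Verma module.

Let $x,w\in X$ be weight vectors. Since $\rho-\rho_J\perp Q_J$, the squared norm of $x\otimes w$ in the source is
$$q^{(2\rho,\,n\omega+\lambda-\mathrm{wt}\,x)}(x,x)(w,w),$$
up to a factor in $1+qA_0$. By (1.6.2), the Cartan term $c_{x',w'}$ thus defines an isometry of residue spaces. For the other terms, the ratio of the quantum dimensions has order $q^{O(1)}$. By (4.2.2), these terms vanish on residues for large $n$. ◇

**4.3.** Let $W$ be a $U_J$-module as in 3.1, and let $M$ be the space of invariants of $W\otimes O_J$. The algebra $O_J$ acts on $W\otimes O_J$ by right multiplication. As in (1.6.1), the map $g\mapsto yg$ is $U_J$-linear for $y\in M$.

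The map $\Phi\mapsto(1\otimes\Phi)(\chi_\lambda^J)$ identifies the second space of 3.1 isometrically with $M$. Evaluation on the torus shows that right multiplication by $\chi^J_\mu$ multiplies $r$ by $\mathrm{ch}\,V_J(\mu)$. So Lemma 3.1 applies to $M$.

**Lemma.** *Let $y$ be in the lattice of $M$. Suppose that its residue is homogeneous, has norm $1$, and is orthogonal to the images of the $c_{\varpi_j}$, $j\in J$. Then $(yg,yg)\equiv(g,g)$ modulo $qA_0$, for every weight vector $g$ in the lattice of $O_J$.*

*Proof.* The linear form $\ell(g)=(yg,y)$ vanishes on the non-trivial isotypical components of $O_J$. So does the form $g\mapsto\int\chi^J_{-w_J\mu}\,g$, which takes the value $\delta_{\mu\nu}$ on $\chi^J_\nu$. Hence
$$\ell(g)=\sum_\mu a_\mu{\textstyle\int}\chi^J_{-w_J\mu}\,g,\qquad a_\mu=(y\chi^J_\mu,y).$$
By Lemma 3.1 (iii), $a_\mu\equiv\delta_{\mu,0}$.

Let $g$ have weight $\gamma$. Expand $y$ along an orthogonal weight base of $W$ and apply (1.6.3). We obtain
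$$(yg,yg)=q^{(2\rho_J,\gamma)}\ell(gg^*)=\sum_\mu a_\mu\,(\chi^J_{-w_J\mu}\,g,\,g).$$
By the proof of 3.2, left multiplication by a character preserves the lattice of $O_J$. The result follows. ◇

**4.4. Theorem.** *For every balanced $T$ and every $\mathbf b\in\mathbf B\cap U_J$, we have $\mathbf b\,h_T\in\mathbf B$. The label of the product is the sum of the labels.*

*Proof.* Let $h\in\mathbf B\cap\mathcal F^J$ have label $(\lambda,\psi,\phi)$, and put $k=(\omega,|\psi|)$. Consider the finite set
$$\Sigma=\{(\lambda',k')\in P_J^+\times\mathbb N,\ \ \lambda'\le\lambda,\ \ k'+(\omega,\lambda-\lambda')\le k\}.$$
Multiplication by $K_{-2\omega}$ preserves $\mathbf B\cap\mathcal F^J$ and does not affect what we have to prove. We may therefore assume that all the $\lambda'$ occurring in $\Sigma$ are dominant.

For large $n$, Lemma 4.2 and Nakayama's lemma show that multiplication is an isomorphism of $U_J$-modules and of lattices
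$$\mathrm{mult}:\ \bigoplus_\Sigma O^{n\omega}_{[k']}\otimes O_J^{\lambda'}\longrightarrow\bigoplus_\Sigma O^{n\omega+\lambda'}_{[k']}.$$
By 2.2 (i), the right side contains $\theta^{-1}(K_{-2n\omega}h)$. So $K_{-2n\omega}h=\theta(\mathrm{mult}\,y)$, where $y$ is in the lattice of the space $M$ of 4.3 for $W=\bigoplus_{k'\le k}O^{n\omega}_{[k']}$. The residue of $y$ has degree $\lambda$ and norm $1$.

For a weight vector $g\in\bigoplus_{\mu\in P^+}O_J^\mu$, (4.2.1) gives
$$K_{-2n\omega}\,h\,\theta_J(g)=\theta(\mathrm{mult}(yg)).\tag{4.4.1}$$
For fixed $g$, the degrees of $yg$ lie in a finite subset of $P^+$ which does not depend on $n$. We take $n$ so large that Lemma 4.2 applies to them too.

First let $g=\chi^J_\mu$. By Lemma 3.1 (i) and (ii), $z_\mu^Jh$ lies in $\mathcal L$, and the component of degree $\lambda+\mu$ of its residue has norm $1$. The label of $z^J_\mu$ has zero tails. By Lemma 1.4, this component is therefore the element of $\mathbf B\cap\mathcal F^J$ of degree $\lambda+\mu$ with the same tails as $h$.

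Now let $h=h_T$, up to a power of $K_{-2\omega}$, and let $j\in J$. Take $n$ large also for the degree $\lambda-\varpi_j$, if this weight is dominant. By the preceding paragraph, the degree $\lambda$ part of the image of $c_{\varpi_j}$ corresponds to a span of elements of $\mathbf B$ whose tails already occur in $\mathcal F^J$ in degree $n\omega+\lambda-\varpi_j$. By the definition of $\lambda_T$, the pair $T$ does not occur there. So $y$ satisfies the hypothesis of Lemma 4.3.

After a shift of its degree, $\mathbf b$ is of the form $\theta_J(g)$ with $g$ as above and $(g,g)\equiv1$. By Lemma 4.3 and (4.4.1), $h\mathbf b$ lies in $\mathcal L$ and its residue has norm $1$. We conclude by Lemma 1.4. ◇

In particular, $\mathbf B\cap\mathcal F^J$ consists of the $z^J_\mu h_T$, $\mu\in P^+$. Products $\mathbf b\,h_T$ with different $T$ have different tails, so the sum $\sum_TU_Jh_T$ is direct.

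## 5. Centralizers.

**5.1.** Together with 4.4, the next result proves Theorem 2. Its classical counterpart is in [15].

**Proposition.** *The centralizer of $Z_J$ is $\bigoplus_TU_Jh_T$. Consequently, $U^J=\bigoplus_TZ_Jh_T$.*

*Proof.* The sum centralizes $Z_J$. It is spanned by a subset $\mathbf B'$ of $\mathbf B$, which is stable under the $K_\eta\diamond$.

Suppose that the centralizer is larger. It is graded by the weight and by the class of the degree in $\frac12P/P$. After a shift of degree, it thus contains a nonzero $x\in\mathcal F$ which is a combination of $\mathbf B\setminus\mathbf B'$. We may assume that the coefficients lie in $\mathbb Q[q]$ and do not all vanish at $q=1$.

Let $G$ be the simply connected group, $L$ the Levi subgroup, and $N^\pm$ the unipotent radicals of the two corresponding parabolic subgroups. At $q=1$, the algebra $U_A$ becomes commutative. By (1.7.1) and 2.2, $\kappa$ then identifies $\mathbb C[G]$ with the specialization of $\mathcal F_A$. Inverting $d_\omega$, we get
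$$\mathbb C[N^-LN^+]=W\otimes\mathbb C[L],\qquad W=\mathbb C[N^-\times N^+].$$
We view its elements as maps $L\to W$. The specializations of $\mathbf B'$ span a space containing $\sum\mathbb C[L]h_T$. By 2.2 (ii) and 4.4, the $h_T$ form a $\mathbb C[L]^L$-base of the $L$-equivariant maps.

Let $z=\kappa_J(\chi)$, with $\chi=\chi_\mu^J$. We have $zx=(\mathrm{ad}\,z_{(1)}.x)\,z_{(2)}$, and the R-matrix of $U_J$ satisfies $(1\otimes\Delta)\mathcal Q=\mathcal R_{21}\mathcal Q_{13}\mathcal R_{12}$. The first order term of $\mathcal R_{21}\mathcal R$ at $q=1$ is a nonzero multiple of the Casimir tensor $\sum X_a\otimes X^a$ of $\mathrm{Lie}\,L$. Since $\chi$ becomes a class function, the first order term of the equality $zx=xz$ is
$$\sum_ad\chi_l(X_al)\ X^a.x(l)=0\qquad(l\in L).$$
Here we used that the gradient $\sum_ad\chi_l(X_al)X^a$ centralizes $l$.

Let $l$ be regular semi-simple. The gradients of the characters span the Lie algebra of its centralizer, which is a torus. So this torus fixes $x(l)$. The class of $l$ is closed, hence $x(l)$ is the value of an equivariant map. Therefore $x=\sum y_Th_T$, for finitely many rational functions $y_T$ on $L$.

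The derived group of $L$ is simply connected. By Steinberg [19], the fibers of $L\to L/\!/L$ are reduced, each of them is the closure of one regular class, and the non-regular elements have codimension at least $2$. So an equivariant map which vanishes at a regular element vanishes on the whole fiber. It follows that the $h_T(l)$ are linearly independent for every regular $l$.

Thus the $y_T$ have no pole on the regular set, and they lie in $\mathbb C[L]$. The specialization of $x$ is then in the span of $\mathbf B'$, a contradiction. ◇

**5.2.** From now on, no connected component of $I$ is contained in $J$. Then $\pi_\mu$ has a nonzero tail $\pi'_\mu$ whenever $\dim V(\mu)>1$. Indeed, $|\pi_\mu|=\mu-w_0\mu$ is a nonzero dominant element of $Q$, so it does not lie in $Q_J$.

Call a balanced pair *reduced* if one cannot subtract any $(\pi'_{\varpi_i},\pi'_{\varpi_i})$ from it within $\mathbb N^N\times\mathbb N^N$.

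**Proposition.** *If $T$ is reduced and $\mu\in P^+(I)$, then $z_\mu h_T=K_\eta\,h_{T+(\pi'_\mu,\pi'_\mu)}$ for some $\eta\perp J$.*

*Proof.* Let $D$ be the set of $T$ for which $h_T$ is harmonic in the sense of 3.2. We first show that $z^J_\nu h_T$ is harmonic for $T\in D$ and $\nu\in P^+(J)$.

Write $z^J_\nu h_T=z_\mu h$, with $h$ harmonic and $\mu\in P^+(I)$. Then
$$z^J_\nu\,(z_{\mu^*}h_T)=z_{\mu^*}z_\mu h .$$
By 3.2, $z_{\mu^*}h_T$ lies in $\mathbf B\cap U^J$. So the left side lies in a single summand $Z_Jh_{T'}$, and all the elements of $\mathbf B$ occurring in it have the same tails. On the right side, both $h$ and $z_{\mu+\mu^*}h$ occur. Hence $\pi'_{\mu+\mu^*}=0$, and $\mu=0$.

By 3.2, the elements
$$K_\eta\,z_\mu\,z^J_\nu\,h_T\qquad(\eta\perp J,\ \ \mu\in P^+(I),\ \ \nu\in P^+(J),\ \ T\in D)$$
are therefore distinct elements of $\mathbf B\cap U^J$. They exhaust this set. Indeed, write one of its elements as $z_\mu h$ with $h$ harmonic. Then $h\in U^J$, since $U$ is a domain. So $h=K_\eta z^J_\nu h_T$, and the additivity of labels shows that $T\in D$.

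Thus the $z_\mu h_T$, $T\in D$, form a $Z_J$-base of $U^J$. Each of them is a $Z_J$-multiple of the member $h_{T+(\pi'_\mu,\pi'_\mu)}$ of the base of 5.1. So the multipliers are units, and hence of the form $K_\eta$. Moreover, $(\mu,T)\mapsto T+(\pi'_\mu,\pi'_\mu)$ is a bijection from $P^+(I)\times D$ onto the balanced pairs. This forces $D$ to be the set of reduced pairs. ◇

**5.3. Proposition.** *The center of $U^J$ is $Z_IZ_J$.*

*Proof.* Let $x\neq0$ be central in $U^J$. Order the pairs $(\psi,\phi)$ by total height, and then lexicographically as in (1.3.2). Let $T=(\psi',\phi')$ be the tails of the leading pair of $x$.

Compare the leading terms of $xh_{T'}$ and $h_{T'}x$, for an arbitrary balanced pair $T'=(y,y')$. All these elements have weight zero, so the torus contributes nothing. The $E$-part and the $F$-part contribute with opposite signs, since $\tau$ is an anti-automorphism. In each label the two heads are equal and the two tails have the same weight, so the terms involving heads cancel. What remains is
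$$\langle\psi',y\rangle=\langle\phi',y'\rangle .$$
The balanced pairs span the rational space defined by $|y|=|y'|$. Hence there is a rational weight $\eta$ with $\langle\psi',y\rangle=\langle\phi',y\rangle=(\eta,|y|)$ for all tails $y$.

Put $\nu=(|\psi'|+\eta)/2$ and $\nu_k=\nu-\sum_{l\le k}\psi'_l\beta_l$. For a position $k$ in the tail, the last equation reads $(\nu_{k-1}+\nu_k,\beta_k)=0$. This means that $\nu_k=s_{\beta_k}\nu_{k-1}$. By induction, $\nu_k=s_{i_1}\cdots s_{i_k}w_J\nu$, and
$$\psi'_k=\langle\nu_{k-1},\beta_k^\vee\rangle=\langle w_J\nu,\alpha_{i_k}^\vee\rangle .$$
The same formula holds for $\phi'$. So $T=(\pi'_\mu,\pi'_\mu)$ for some $\mu\in P^+(I)$.

By 5.2, the leading terms of $x$ in $\mathbf B$ lie in $Z_IZ_J$. We subtract them and conclude by induction. ◇

**5.4.** *Proof of Theorem 1.* We use induction on $m$, applying the preceding results to the algebras $U_{J_k}$, see 1.8. For $m=1$, the theorem is Proposition 3.2, with $h_{(\psi,\phi)}=\mathbf b(0,\psi,\phi)$.

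Let $m\ge2$ and $J=J_{m-1}$. Let $\Gamma',C'\subset U_J$ and $\mathcal M'$ be attached to the shorter chain. Since the $h_T$ commute with $U_J$, Proposition 5.1 gives
$$C=\bigoplus_TC'h_T=C'\otimes_{Z_J}U^J .$$
By 4.4, the $\mathbf b\,h_T$ with $\mathbf b\in\mathbf B\cap C'$ form a base of $C$ contained in $\mathbf B$.

An element $M\in\mathcal M$ is a pair $(M',T)$ with $M'\in\mathcal M'$ and $T$ reduced. Put $h_M=h_{M'}h_T$. The bijection of the theorem now follows from the induction hypothesis and 5.2.

In particular, the $A$-form of $\Gamma$ has the base $K_\eta\prod_kz^{J_k}_{\mu_k}$, with $\eta\perp J_1$. The $A$-form of $C$ is free over it on the $K_\eta\diamond h_M$, with $\eta\in\sum_{j\in J_1}\mathbb Z\varpi_j$.

Finally, a central element of $C$ commutes with $C'$, so it lies in $\Gamma'\otimes_{Z_J}U^J$. Expand it along a $Z_J$-base of $\Gamma'$, which exists by induction. Its coefficients are central in $U^J$. By 5.3, it lies in $\Gamma$. ◇

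## 6. The harmonic cone. Examples.

**6.1.** *Proof of Theorem 3.* If $z_\mu h\in\mathcal F$, then $h\in\mathcal F$, because multiplication by $z_\mu$ is an injective map of ad-modules. By 2.2 and 3.2, the harmonic elements of $\mathbf B\cap\mathcal F$ therefore form a $Z_A$-base of $\mathcal F_A$. They give an $R$-base of $\mathcal F_A\otimes_{Z_A}R$.

The other elements of $\mathbf B\cap\mathcal F$ make up the images of the $c_{\varpi_i}$. These maps commute with the Kashiwara operators. So the harmonic elements form a union of components of the crystal.

Consider an $R$-combination of harmonic elements, and let $k$ be the largest value of $\varepsilon_i$ on its support. By 2.2 (ii), $e_i^{(k)}$ does not kill it. Hence the $\mathfrak n$-invariants are freely spanned by the harmonic elements with highest residue.

By the tensor product rule, the residue of $\mathbf b(\lambda,\psi,\phi)$ is highest if and only if $\psi=\pi_\lambda$ and $(\lambda,\phi)$ lies in
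$$\Lambda=\{(\lambda,\phi)\in P^+\times\mathbb N^N,\ \ \varepsilon^*(\phi)\preceq\lambda,\ \ \varepsilon(\phi)\preceq\lambda^*\}.$$
By [3, Theorem 3.8 and Proposition 3.3], each $\varepsilon_i$ and each $\varepsilon_i^*$ is a maximum of finitely many integral linear forms. So $\Lambda$ is the set of integral points of a rational polyhedral convex cone $\Lambda_{\mathbb R}$. This cone contains $(\mu,\pi_\mu)$ for every real dominant $\mu$.

Let $\mathcal C\subset\mathbb R^N$ be the image of $\Lambda_{\mathbb R}$ under $(\lambda,\phi)\mapsto\pi_\lambda-\phi$. Every integral point of $\mathcal C$ lifts to $\Lambda$: take a real lift, and add some $(\mu,\pi_\mu)$ so as to make $\lambda$ integral. Two lifts in $\Lambda$ become equal after adding suitable elements $(\mu,\pi_\mu)$ with $\mu\in P^+$, so they have the same harmonic part. This harmonic part is again a lift in $\Lambda$, since $z_\mu h$ is $\mathfrak n$-invariant only if $h$ is.

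Hence the harmonic elements with highest residue are in bijection with $\mathcal C\cap\mathbb Z^N$. ◇

**Remark 1.** The element labelled by $x\in\mathcal C\cap\mathbb Z^N$ has weight $\sum x_l\beta_l$. Our cone records leading terms, while the cone of [5] records the projection onto $\mathrm{ad}\,U^+.K_{-2\lambda}$.

**Remark 2.** The freeness in Theorem 1 survives every specialization of $q$. At a root of one, the case $m=1$ gives freeness over the image of $Z_A$. Freeness over the whole center, as asserted in [5, Theorem 2], fails for $\mathfrak{sl}_2$ at odd order $l\ge3$. That algebra has finite global dimension, so freeness would make its center regular. But this center has singular points, see [7].

**6.2. Example 1.** In type $A_n$, take the chain $\emptyset\subset\{1\}\subset\{1,2\}\subset\dots\subset I$. The roots of each layer are linearly independent, and each package has one element. So $\mathcal M=\{0\}$ and $C=\Gamma$. We recover the maximal commutativity of the Gelfand-Tsetlin algebra [10]. In addition, every product of Schur functions, one for each step of the chain, lies in $\mathbf B$.

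**Example 2.** For $\mathfrak{sl}_4$ and $J=\{1,3\}$, take the word $(1,3,2,1,3,2)$. The roots of the tail are
$$\beta_3=\alpha_1+\alpha_2+\alpha_3,\qquad\beta_4=\alpha_2+\alpha_3,\qquad\beta_5=\alpha_1+\alpha_2,\qquad\beta_6=\alpha_2,$$
and its packages are $\{3,6\},\{4\},\{5\}$. The reduced pairs are given by
$$\psi'-\phi'=d\,(1,-1,-1,1),\qquad\min(\psi',\phi')=(a,0,0,b),$$
with $d\in\mathbb Z$, $a,b\in\mathbb N$ and $ab=0$. So $U^J$ is free over its center, on a subset of $\mathbf B$ labelled by $(d,a-b)\in\mathbb Z^2$.

## BIBLIOGRAPHY

1. P. BAUMANN. *Another proof of Joseph and Letzter's separation of variables theorem for quantum groups*, Transform. Groups, 5, (2000), 3-20.
2. A. BERENSTEIN and J. GREENSTEIN. *Double canonical bases*, Adv. Math., 316, (2017), 381-468; arXiv:1411.1391.
3. A. BERENSTEIN and A. ZELEVINSKY. *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math., 143, (2001), 77-128.
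4. P. CALDERO. *Éléments ad-finis de certains groupes quantiques*, C. R. Acad. Sci. Paris, 316, (1993), 327-329.
5. P. CALDERO. *On harmonic elements for semi-simple Lie algebras*, arXiv:math/0012092.
6. J. CHEN, M. LU, X. PAN, S. RUAN and W. WANG. *iQuantum groups and iHopf algebras II: dual canonical bases*, arXiv:2601.00524.
7. C. DE CONCINI and C. PROCESI. *Quantum groups*, Lecture Notes in Math., 1565, Springer, (1993), 31-140.
8. V. G. DRINFELD. *On almost cocommutative Hopf algebras*, Leningrad Math. J., 1, (1990), 321-342.
9. P. ETINGOF and A. KIRILLOV, Jr. *Macdonald's polynomials and representations of quantum groups*, Math. Res. Lett., 1, (1994), 279-296.
10. V. FUTORNY and J. T. HARTWIG. *De Concini-Kac filtration and Gelfand-Tsetlin generators for quantum $\mathfrak{gl}_N$*, Linear Algebra Appl., 568, (2019), 173-188.
11. A. JOSEPH. *Quantum groups and their primitive ideals*, Springer, (1995).
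12. A. JOSEPH and G. LETZTER. *Separation of variables for quantized enveloping algebras*, Amer. J. Math., 116, (1994), 127-177.
13. M. KASHIWARA. *Global crystal bases of quantum groups*, Duke Math. J., 69, (1993), 455-485.
14. Y. KIMURA. *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math., 52, (2012), 277-331.
15. F. KNOP. *A Harish-Chandra homomorphism for reductive group actions*, Ann. of Math., 140, (1994), 253-288.
16. B. KOSTANT. *Lie group representations on polynomial rings*, Amer. J. Math., 85, (1963), 327-404.
17. G. LUSZTIG. *Introduction to quantum groups*, Progress in Math., 110, Birkhäuser, (1993).
18. S. OVSIENKO. *Strongly nilpotent matrices and Gelfand-Zetlin modules*, Linear Algebra Appl., 365, (2003), 349-367.
19. R. STEINBERG. *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS, 25, (1965), 49-80.
20. S. L. WORONOWICZ. *Compact matrix pseudogroups*, Comm. Math. Phys., 111, (1987), 613-665.

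Keywords: Quantum groups, Levi subalgebras, centralizers, double canonical base, harmonic elements.
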